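\documentclass{article}

\usepackage{url}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{\noindent{\it Theorem}}[section]
\newtheorem{lemma}[theorem]{\noindent{\it Lemma}}
\newtheorem{corollary}[theorem]{\noindent{\it Corollary}}
\newtheorem{example}{\noindent{\it Example}}[section]
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}}{\hfill$\Box$\medskip}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Cyclic quantum codes from arbitrary cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every cyclic $[n,k,d]_q$ code with $\gcd(n,q)=1$ yields a cyclic
quantum code of the same length and the same dimension, with no dual-containing
condition. The distance drops by a factor $O(\log^2 n)$ at every length, and by
an absolute constant factor at almost all prime lengths. A converse shows that
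this is optimal up to these factors. Over every finite field we obtain cyclic
quantum codes of any rate below $1$ with distance $\Omega(n/\log n)$, and of any
rate below $1/2$ with distance at least $n/(\log n)^{3/4}$. We also prove that a
code of prime length defined by one cyclotomic coset of size $m$ has distance
greater than $m^{m/(n-1)}$.
\end{abstract}

\section{Introduction}

Cyclic codes are a standard source of quantum codes
\cite{Calderbank,Ketkar,Aly}. We write $[[n,k,d]]_q$ for a $q^k$-dimensional
code in $({\mathbb C}^q)^{\otimes n}$ with minimum distance $d$. The
Calderbank-Shor-Steane (CSS) construction turns an $[n,k,d]_q$ code containing
its dual into an $[[n,2k-n,\geq d]]_q$ code. La Guardia \cite{LaGuardia} gave
arithmetic conditions under which a cyclotomic coset $C_s$, of size $m$,
contains $r+1$ consecutive integers. When $C_s\neq C_{-s}$, he obtained from it
an $[[n,n-2m,\geq r+2]]_q$ code.

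This method doubles the redundancy, and dual containment restricts the codes
that can be used. For instance, a dual-containing narrow-sense BCH code over a
fixed field has designed distance $O(\sqrt n)$ \cite{Aly}, although BCH codes
of constant rate reach the order $n/\log n$. Passing the square-root bound is
also the subject of recent work on self-dual cyclic codes
\cite{ChenDing,Wang,SelfDual}.

The work closest to ours is that of Kovalev, Dumer and Pryadko \cite{KDP}. They
combine a binary cyclic code with a circulant graph, in the framework of
codeword stabilized codes \cite{Cross}. If the generator polynomial is
\emph{irreducible}, that is, if the defining set is one coset, they show that a
suitable graph preserves the distance up to a Gilbert-Varshamov threshold.

We use their construction and treat all generator polynomials and all finite
fields. The difficulty is that an error may have a nonzero syndrome on only a
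few cosets, and a random graph then has few chances to detect it. We show that
such errors are rare by an entropy inequality modelled on Gilmer's argument for
union-closed families \cite{Gilmer}. The results are the following.
\begin{itemize}
\item For every dimension, the best cyclic quantum code and the best classical
cyclic code have the same distance up to a factor $O(\log^2 n)$. At almost all
prime lengths the factor is an absolute constant
(Theorems~\ref{main} and~\ref{converse}, Corollary~\ref{compare}).
\item For prime $n$ and one coset of size $m=(n-1)/t$, the distance exceeds
$m^{1/t}$, whether or not the coset contains consecutive integers. If $t\geq2$
and $m$ is at least of order $\log^2 n$, there is an $[[n,n-m,>m^{1/t}]]_q$
code (Theorem~\ref{root}, Corollary~\ref{single}).
\item There are cyclic quantum codes of constant rate and distance at least
$n/(\log n)^{3/4}$ (Theorem~\ref{families}).
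\end{itemize}

Section~\ref{sec2} fixes the notation and recalls the known tools.
Section~\ref{sec3} contains the results and their proofs. Section~\ref{sec4}
compares them with earlier codes, and Section~\ref{sec5} lists their
limitations.

\section{Basic Concepts}\label{sec2}

Throughout, $q$ is a prime power, $\gcd(n,q)=1$, and $\alpha$ is a primitive
$n$th root of unity over $\F_q$. Logarithms without a base are binary. We
identify $\F_q^n$ with $R_n=\F_q[x]/(x^n-1)$. The $q$-coset of $s\in\Z_n$ is
$C_s=\{s,sq,sq^2,\ldots\}$. A union $Z$ of $q$-cosets is the defining set of
the cyclic code
\[
C=\{c\in R_n:\ c(\alpha^y)=0\ \text{for all } y\in Z\},
\]
whose dimension is $n-|Z|$. The BCH bound \cite{MacWilliams} states that a
nonzero word, over any extension of $\F_q$, which vanishes at $\Delta$
consecutive powers of $\alpha$ has weight at least $\Delta+1$.

The weight of $(u,v)\in R_n^2$ is the number of positions $i$ with
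$(u_i,v_i)\neq(0,0)$. For an $\F_q$-subspace $S\subset R_n^2$, let $S^{\perp_s}$
be its dual with respect to the form $u\cdot v'-v\cdot u'$.

\begin{lemma}\cite{Ketkar}\label{stab}
If $S\subset S^{\perp_s}$ and $\dim S=n-k$ with $k\geq1$, then $S$ defines an
$[[n,k,d]]_q$ stabilizer code, where $d$ is the least weight in
$S^{\perp_s}\setminus S$.
\end{lemma}

We call this a \emph{cyclic quantum code} if $S$ is invariant under
$(u,v)\mapsto(xu,xv)$. The CSS and Hermitian constructions, applied to cyclic
codes, give codes of this kind. For prime $q$, the definition covers all
stabilizer codes invariant under the cyclic shift of the qudits
\cite{Dutta}. The next lemma is the $q$-ary form of the construction in
\cite{KDP}.

\begin{lemma}\label{graph}
Let $C$ be a cyclic $[n,k]_q$ code with $k\geq 1$. Let $T$ be a polynomial over
$\F_q$ and put $\theta=T(x+x^{-1})\in R_n$. Then
$S_\theta=\{(\theta c,c):c\in C^\perp\}$ defines a cyclic $[[n,k]]_q$ code, and
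\[
S_\theta^{\perp_s}=\{(u,v):\ u-\theta v\in C\}.
\]
\end{lemma}
\begin{proof}
Multiplication by $x+x^{-1}$, and hence by $\theta$, is self-adjoint. Thus
$u\cdot c-v\cdot(\theta c)=(u-\theta v)\cdot c$, which gives the formula for
$S_\theta^{\perp_s}$. This space contains $S_\theta$, which is shift invariant
and has dimension $n-k$.
\end{proof}

Put $\beta_y=\alpha^y+\alpha^{-y}$. Let ${\cal P}_n$ be the set of minimal
polynomials over $\F_q$ of the $\beta_y$, $y\in\Z_n$, so that
$|{\cal P}_n|\leq n$. For $P\in{\cal P}_n$ let $Y_P=\{y:P(\beta_y)=0\}$. We have
$\beta_{qy}=\beta_y^q$, and $\beta_y=\beta_{y'}$ only if $y'=\pm y$. Hence the
sets $Y_P$ partition $\Z_n$ into unions of $q$-cosets, and
\begin{equation}\label{size}
|C_y|\leq|Y_P|\leq2\deg P\qquad(y\in Y_P).
\end{equation}
For $J\subset{\cal P}_n$ put $\mu(J)=\sum_{P\in J}\deg P$. For
$0<\varepsilon<1$ define
\[
\Lambda_\varepsilon(n)=\sum_{P\in{\cal P}_n}q^{-(1-\varepsilon)\deg P},
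\qquad \Lambda(n)=\Lambda_{1/2}(n).
\]
This sum is small when $\Z_n$ has few short cosets.

Two facts from number theory are needed, for Theorem~\ref{families} only. Here
$\Phi_M$ is the $M$th cyclotomic polynomial and $\varphi$ is Euler's function.

\begin{lemma}[see \cite{Glasby}]\label{zsig}
For $M\geq3$, let $N(M)$ be the largest divisor of $\Phi_M(q)$ coprime to $M$.
Then $q$ has order $M$ modulo every prime factor of $N(M)$, and
$q^{\varphi(M)}/(4M)\leq N(M)\leq4q^{\varphi(M)}$.
\end{lemma}

\begin{lemma}\label{orders}
There are infinitely many primes $p$ with $\ord_p(q)\geq p^{0.67}$.
\end{lemma}
\begin{proof}
We recall the known argument \cite{Kurlberg}. By Baker and Harman \cite{Baker},
for large $X$ a positive proportion of the primes $p\leq X$ are such that $p-1$
has a prime factor above $X^{0.67}$. Either this factor divides $\ord_p(q)$, or
$\ord_p(q)<X^{0.33}$. In the second case $p$ divides
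$\prod_{1\leq i<X^{0.33}}(q^i-1)$, which has only $O_q(X^{0.66})$ prime factors.
\end{proof}

\section{The New Codes}\label{sec3}

Our main result assumes nothing about the defining set.

\begin{theorem}\label{main}
Let $C$ be a cyclic $[n,k,d]_q$ code with $k\geq1$, and let $0<\varepsilon<1$.
Then there is a cyclic $[[n,k,d']]_q$ quantum code with
\[
d'>2^{-16}\left(\frac{\varepsilon}{1+\Lambda_\varepsilon(n)}\right)^{7/4}d.
\]
\end{theorem}

The proof uses three lemmas. In Lemma~\ref{graph}, choose $T$ uniformly among
the polynomials of degree less than $\mu({\cal P}_n)$. Let $Z$ be the defining
set of $C$. For $(u,v)\in R_n^2$, let $J(u,v)$ be the set of $P\in{\cal P}_n$
such that $(u(\alpha^y),v(\alpha^y))\neq(0,0)$ for some $y\in Z\cap Y_P$.

\begin{lemma}\label{prob}
The probability that $(u,v)\in S_\theta^{\perp_s}$ is at most
$q^{-\mu(J(u,v))}$.
\end{lemma}
\begin{proof}
For each $P\in J(u,v)$ take $y$ as in the definition. Membership requires
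$u(\alpha^y)=T(\beta_y)v(\alpha^y)$. If $v(\alpha^y)=0$, this is impossible.
Otherwise it prescribes $T(\beta_y)$, and hence the residue of $T$ modulo $P$.
These residues are independent and uniform by the Chinese remainder theorem.
\end{proof}

We must therefore count the light pairs for which $\mu(J(u,v))$ is small. Let
$H$ denote Shannon entropy. The next lemma is an analogue, for sums in
$\F_q^n$, of Gilmer's inequality for unions of sets \cite{Gilmer}, and it uses
his conditioning argument.

\begin{lemma}\label{entropy}
Let $X,Y$ be independent and identically distributed in $\F_q^n$, with
$\Pr[X_i\neq0]\leq2^{-11}$ for all $i$. Then $H(X+Y)\geq\frac32H(X)$.
\end{lemma}
\begin{proof}
Put $\gamma=2^{-7}$. Call a distribution on $\F_q$ \emph{sparse} if it gives
mass at most $\gamma$ to the nonzero elements. We first show that independent
variables $U,V$ with sparse distributions satisfy
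\begin{equation}\label{one}
H(U+V)\geq\tfrac56\bigl(H(U)+H(V)\bigr).
\end{equation}
Let $a=\Pr[U\neq0]$ and $b=\Pr[V\neq0]$. We may assume $ab>0$, since otherwise
(\ref{one}) is clear. Then
\[
H(U)\geq a\log(1/a)\geq7a,\qquad H(U)\geq a\,H(U\mid U\neq0),
\]
and likewise for $V$. Let $E$ be the indicator of the event that $U$ and $V$
are both nonzero. We have
\[
H(E)\leq ab\log\frac1{ab}+ab\log e
\leq\gamma\bigl(H(U)+H(V)\bigr)+\gamma(a+b).
\]
If $E=0$, then $U\in\{0,U+V\}$, and $\Pr[U+V\neq0]\leq a+b$. If $E=1$, then $U$
has its distribution conditioned on $U\neq0$. Consequently
\[
H(U\mid U+V,E)\leq(a+b)+ab\,H(U\mid U\neq0)\leq(a+b)+\gamma H(U).
\]
Adding the two estimates gives
\[
H(U\mid U+V)\leq\Bigl(2\gamma+\frac{1+\gamma}{7}\Bigr)\bigl(H(U)+H(V)\bigr)
\leq\tfrac16\bigl(H(U)+H(V)\bigr).
\]
Since $H(U+V)=H(U)+H(V)-H(U\mid U+V)$, this proves (\ref{one}).

Now fix $i$. Let $\pi$ be the distribution of $X_i$ given
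$X_{<i}=(X_1,\ldots,X_{i-1})$, and let $\pi'$ be that of $Y_i$ given $Y_{<i}$.
These are independent, identically distributed random distributions. By
Markov's inequality, each is sparse with probability at least $15/16$. Their
convolution satisfies
\[
H(\pi*\pi')\geq\tfrac56\bigl(H(\pi)\,{\bf 1}[\pi'\text{ sparse}]
+H(\pi')\,{\bf 1}[\pi\text{ sparse}]\bigr).
\]
Indeed, this is (\ref{one}) when both are sparse, and otherwise it follows from
$H(\pi*\pi')\geq\max\{H(\pi),H(\pi')\}$. Taking expectations,
\[
H(X_i+Y_i\mid X_{<i},Y_{<i})\geq2\cdot\tfrac56\cdot\tfrac{15}{16}\,
H(X_i\mid X_{<i})\geq\tfrac32H(X_i\mid X_{<i}).
\]
The left side is at most $H(X_i+Y_i\mid(X+Y)_{<i})$. Sum over $i$ and apply the
chain rule.
\end{proof}

\begin{lemma}\label{count}
Let $C\subset D$ be cyclic codes of length $n$, where $C\neq0$ has minimum
distance $d$. Let $a\geq0$ be an integer and $K=(3/2)^a$. Then $D$ has at most
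$q^{(\dim D-\dim C)/K}$ words of weight at most $2^{-a-11}d$.
\end{lemma}
\begin{proof}
Let $A$ be the set of these words, and let $X$ be uniform on $A$. The set $A$
is shift invariant and $d\leq n$, so $\Pr[X_i\neq0]\leq2^{-a-11}$ for each $i$.
Let $X^{(b)}$ be the sum of $2^b$ independent copies of $X$. For $b\leq a$,
each coordinate of $X^{(b)}$ is nonzero with probability at most $2^{-11}$.
Applying Lemma~\ref{entropy} $a$ times, we get $H(X^{(a)})\geq K\log|A|$.

On the other hand, $X^{(a)}$ lies in $D$ and always has weight less than $d/2$.
It is therefore determined by its class in $D/C$, and
$H(X^{(a)})\leq(\dim D-\dim C)\log q$.
\end{proof}

Bazzi and Mitter \cite{Bazzi} bound the number of light words of an ideal in
terms of its dimension. What we need, and what Lemma~\ref{count} provides, is
a bound in terms of the codimension of $C$ in $D$ alone.

\medskip
\begin{proof}[Proof of Theorem~\ref{main}]
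Write $L=\Lambda_\varepsilon(n)$ and $K_0=4(1+L)/\varepsilon$. Let $a$ be the
least integer with $K=(3/2)^a\geq K_0$, and put $w=2^{-a-11}d$. Since
$(3/2)^{7/4}>2$, we have $2^a<2K_0^{7/4}$. Hence
\[
w>2^{-16}\bigl(\varepsilon/(1+L)\bigr)^{7/4}d.
\]
It suffices to find $T$ such that $S_\theta^{\perp_s}$ has no nonzero pair of
weight at most $w$.

For $J\subset{\cal P}_n$, let $D_J\supset C$ be the cyclic code with defining
set $Z\setminus\bigcup_{P\in J}Y_P$. Let $A_J$ be its set of words of weight at
most $w$. By (\ref{size}), $\dim D_J-\dim C\leq2\mu(J)$. Lemma~\ref{count} then
gives $|A_J|\leq q^{2\mu(J)/K}$.

A nonzero pair $(u,v)$ of weight at most $w$ with $J(u,v)=J$ lies in
$A_J\times A_J$. If there is such a pair, then $|A_J|\geq2$, because
$0\in A_J$. The number of these pairs is thus at most
\[
|A_J|^2\leq4^{-L}|A_J|^{2+2L}\leq4^{-L}q^{4(1+L)\mu(J)/K}
\leq4^{-L}q^{\varepsilon\mu(J)}.
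\]
By Lemma~\ref{prob}, the expected number of nonzero pairs of weight at most $w$
in $S_\theta^{\perp_s}$ is at most
\[
4^{-L}\sum_{J\subset{\cal P}_n}q^{-(1-\varepsilon)\mu(J)}
=4^{-L}\prod_{P\in{\cal P}_n}\bigl(1+q^{-(1-\varepsilon)\deg P}\bigr)
\leq(e/4)^L<1.
\]
So for some $T$ there is none.
\end{proof}

It is observed in \cite{KDP} that a codeword stabilized code cannot have larger
distance than its classical code. The next theorem gives such a bound for every
cyclic quantum code, including the degenerate ones.

\begin{theorem}\label{converse}
If there is a cyclic $[[n,k,d]]_q$ quantum code with $k\geq1$, then there is a
cyclic $[n,k,\geq d]_q$ code.
\end{theorem}
\begin{proof}
Write $R_n=\bigoplus_iK_i$, where $K_i=e_iR_n$ is a field of degree $m_i$ over
$\F_q$ and $e_i$ is its idempotent. Define $i^*$ by $e_{i^*}(x)=e_i(x^{-1})$.
The space $S$ is the direct sum of the $K_i$-subspaces $e_iS\subset K_i^2$. Let
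$s_i\in\{0,1,2\}$ be their dimensions.

The symplectic form pairs $K_i^2$ perfectly with $K_{i^*}^2$ and trivially with
the other summands. Hence $e_iS^{\perp_s}$ has dimension $2-s_{i^*}$ over
$K_i$, and $s_i+s_{i^*}\leq2$. Put
\[
I=\{i:\ s_{i^*}=0,\ s_i\leq1\},\qquad C=\bigoplus_{i\in I}K_i.
\]
We compare $\dim C$ with $k=\sum_im_i(1-s_i)$. A pair $i\neq i^*$ contributes
$2m_i$, $m_i$ or $0$ to both numbers, according as $s_i+s_{i^*}$ is $0$, $1$
or $2$. An index $i=i^*$ contributes $m_i$ or $0$ to both, according as $s_i$
is $0$ or $1$. So $\dim C=k$.

Let $u\in C$ be nonzero, and choose $i\in I$ with $e_iu\neq0$. Both $(u,0)$ and
$(0,u)$ lie in $S^{\perp_s}$. They cannot both lie in $S$, since then $s_i=2$.
Therefore $u$ has weight at least $d$.
\end{proof}

By Lemma~\ref{graph} and Theorem~\ref{converse}, classical and quantum cyclic
codes of length $n$ have the same positive dimensions $k$. Let $\delta_q(n,k)$
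and $\delta^Q_q(n,k)$ be their largest minimum distances.

\begin{corollary}\label{compare}
We always have $\delta^Q_q(n,k)\leq\delta_q(n,k)$. There is an absolute
constant $c>0$ such that the following hold for all these $k$.
\begin{enumerate}
\item[(i)] $\delta^Q_q(n,k)\geq c\,\delta_q(n,k)/\log^2n$ for every $n\geq2$.
\item[(ii)] $\delta^Q_q(n,k)\geq c\,\delta_q(n,k)$ if every nonzero $q$-coset
has at least $4\log_qn$ elements. This includes all but $O_q(\log^2X)$ primes
$n\leq X$.
\item[(iii)] For $0<\eta<1$, we have
$\delta^Q_q(n,k)\geq c\,\eta^{7/4}\delta_q(n,k)$ for all but at most $\eta X$
of the lengths $n\leq X$ coprime to $q$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{converse}. For the others we bound
$\Lambda_\varepsilon(n)$ and apply Theorem~\ref{main}.

(i) We may assume $n\geq4$. Take $\varepsilon=1/\log n$. There are at most
$q^j/j$ monic irreducible polynomials of degree $j$. Each degree
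$j\leq2\log_qn$ thus contributes at most $q^{\varepsilon j}/j\leq4/j$ to
$\Lambda_\varepsilon(n)$. The larger degrees together contribute at most
$n\cdot n^{-1}=1$. So $\Lambda_\varepsilon(n)=O(\log\log n)$, and
$(\log n\,\log\log n)^{7/4}=O(\log^2n)$.

(ii) By (\ref{size}), every $P$ except the minimal polynomial of $\beta_0$ has
degree at least $2\log_qn$. Hence $\Lambda(n)\leq2$. An exceptional prime
$n\leq X$ divides $\prod_{1\leq i<4\log_qX}(q^i-1)$, which has $O_q(\log^2X)$
prime factors.

(iii) Let $\zeta$ be a root of unity of order $f$, and let $\zeta+\zeta^{-1}$
have degree $j$ over $\F_q$. Then $\zeta^{q^j}=\zeta^{\pm1}$, so $f$ divides
$q^j-1$ or $q^j+1$. The roots of order $f$ give at most $f$ polynomials $P$,
and they occur for at most $X/f$ lengths $n\leq X$. With $\tau$ the divisor
function,
\[
\sum_{n\leq X,\ \gcd(n,q)=1}\Lambda(n)\leq
X\sum_{j\geq1}\bigl(\tau(q^j-1)+\tau(q^j+1)\bigr)q^{-j/2}\leq c_1X.
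\]
The constant $c_1$ is absolute because $\tau(N)=O(N^{1/4})$. So
$\Lambda(n)\leq c_1/\eta$ with at most $\eta X$ exceptions.
\end{proof}

We turn to the setting of \cite{LaGuardia}, in which the defining set is one
coset. For prime length, the classical $t$th root bound for power residue codes
\cite[Section 15.2]{Berlekamp} concerns the words with $f(1)\neq0$. We use the
same product of conjugates, and average over the multipliers in order to cover
all words.

\begin{theorem}\label{root}
Let $n$ be prime, let $G\subset\Z_n^*$ be a subgroup of order $m$ and index
$t$, and let $s\in\Z_n^*$. Let $f$ be a nonzero polynomial of degree less than
$n$, over any extension of $\F_q$, with $f(\alpha^y)=0$ for all $y\in sG$. Then
$f$ has more than $m^{1/t}$ nonzero terms.
\end{theorem}
\begin{proof}
Let $W\subset\Z_n$ be the support of $f$, and suppose that $|W|^t\leq m$. After
a cyclic shift, $f_0\neq0$. Let $G_1,\ldots,G_t$ be the cosets of $G$. For
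$(h_1,\ldots,h_t)\in G_1\times\cdots\times G_t$ consider
\[
F(x)=f(x^{h_1})\cdots f(x^{h_t})\bmod(x^n-1).
\]
For each $y\neq0$, some $yh_i$ lies in $sG$, so $F(\alpha^y)=0$. Thus $F$ is a
scalar multiple of $1+x+\cdots+x^{n-1}$. It has at most $|W|^t<n$ terms, so
$F=0$.

The term $f_0^t$ in the constant coefficient of $F$ must therefore cancel.
Hence some nonzero $(a_1,\ldots,a_t)\in W^t$ satisfies
$h_1a_1+\cdots+h_ta_t\equiv0\pmod n$. A fixed nonzero tuple satisfies this for
at most $m^{t-1}$ of the $m^t$ choices of $(h_1,\ldots,h_t)$. It follows that
$|W|^t-1\geq m$, a contradiction.
\end{proof}

With one coset, the constant of Theorem~\ref{main} can be avoided. Part (i)
below is a $q$-ary version of the argument of \cite{KDP}.

\begin{corollary}\label{single}
Let $C$ be the $[n,n-m,d]_q$ code with defining set $C_s$, where $s\neq0$ and
$m=|C_s|$.
\begin{enumerate}
\item[(i)] If $1\leq w<d$ is an integer and $(nq^2)^w\leq q^{m/2}$, then there
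is a cyclic $[[n,n-m,>w]]_q$ code.
\item[(ii)] If $n$ is prime and $t=(n-1)/m$, then $d>m^{1/t}$. If moreover
$t\geq2$ and $m\geq4(2+\log_qn)^2$, then there is a cyclic
$[[n,n-m,>m^{1/t}]]_q$ code.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) There are fewer than $(nq^2)^w$ nonzero pairs of weight at most $w$, and
none lies in $C\times C$. By (\ref{size}), each has $\mu(J(u,v))\geq m/2$.
Lemma~\ref{prob} and the union bound give a suitable $T$.

(ii) Apply Theorem~\ref{root} with $G=\langle q\rangle$. Then apply (i) with
$w=\lfloor m^{1/t}\rfloor\leq\sqrt m\leq m/(2(2+\log_qn))$.
\end{proof}

Finally, we construct long codes of constant rate. The classical codes in part
(ii) below are a variant of those of Berlekamp and Justesen \cite{Justesen},
whose infinite family relies on a conjecture of Artin type. The variant needs
only Lemma~\ref{orders}, and its lengths keep $\Lambda$ bounded.

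\begin{theorem}\label{families}
Fix a prime power $q$ and a number $0<\rho<1$.
\begin{enumerate}
\item[(i)] For infinitely many $n$ there is a cyclic $[[n,\geq\rho n,d]]_q$
code with $d\geq c(1-\rho)n/\log_qn$, where $c>0$ is absolute.
\item[(ii)] If $\rho<1/2$, then for infinitely many $n$ there is a cyclic
$[[n,\geq\rho n,d]]_q$ code with $d\geq n/(\log n)^{3/4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be a multiple of $210$, so that $\varphi(M)\leq8M/35$, and let
$N=N(M)$. Let $n_1$ be coprime to $qN$. An $(n_1N)$th root of unity that is not
an $n_1$th root has degree at least $M$ over $\F_q$. By (\ref{size}) and
Lemma~\ref{zsig},
\begin{equation}\label{lambda}
\Lambda(n_1N)\leq\Lambda(n_1)+n_1Nq^{-M/4}\leq\Lambda(n_1)+4n_1q^{-3M/140}.
\end{equation}

(i) Take $M=210\cdot2^j$ with $j$ large, and $n=N$. Then $M\leq5\log_qn$, and
$\Lambda(n)\leq5$ by (\ref{lambda}). The union of the cosets of
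$1,\ldots,\lfloor(1-\rho)n/M\rfloor$ defines a code of dimension at least
$\rho n$ and distance greater than $(1-\rho)n/M$. Apply Theorem~\ref{main} with
$\varepsilon=1/2$.

(ii) Fix $\eta>0$ and $n_0=q^{2^b}+1$ with $(1-\eta)(1-2/n_0)>2\rho$. Let $p$
be a large prime from Lemma~\ref{orders}, with Legendre symbol $\chi$. Put
\[
s=\operatorname{lcm}\bigl(2^{b+1},\ord_p(q)\bigr),\qquad M=210s,\qquad
n=n_0pN.
\]
Since $n_0p$ divides $q^s-1$ and $s<M$, the numbers $n_0$, $p$, $N$ are
pairwise coprime. We identify $\Z_n$ with $\Z_{n_0}\times\Z_p\times\Z_N$. Let
$\omega_0,\omega_1,\omega_2$ be roots of unity of orders $n_0,p,N$. The values
of a word $c$ at the $n$th roots of unity are
\[
\hat c(a,y,z)=\sum_{i,j,l}c(i,j,l)\,\omega_0^{ai}\omega_1^{yj}\omega_2^{zl}.
\]

\emph{The code.} Let $A=\{a\in\Z_{n_0}:2a\neq0\}$. For $a\in A$ we have
$q^{2^b}a=-a\neq a$, so every $q$-coset in $A$ has the even size $2^{b+1}$.
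Hence there is a map $\sigma:A\to\{\pm1\}$ with $\sigma(qa)=\chi(q)\sigma(a)$.
The set
\[
B=\{(a,y):\ a\in A,\ y\in\Z_p^*,\ \chi(y)=\sigma(a)\}
\]
is closed under multiplication by $q$. All its orbits have size $s$, and
$|B|\geq(n_0-2)(p-1)/2$. Let $B_0$ be a set of orbit representatives, and put
$\Delta=\lfloor\eta N/210\rfloor$. The defining set of $C$ consists of
\begin{itemize}
\item all $(a,y,z)$ with $(a,y)\notin B$, and
\item the $q$-cosets of all $(a,y,z)$ with $(a,y)\in B_0$ and
$1\leq z\leq\Delta$.
\end{itemize}
Every coset has at most $M$ elements, so for large $p$,
\[
\dim C\geq|B|N-\frac{|B|}{s}\,\Delta M\geq(1-\eta)|B|N\geq\rho n.
\]

\emph{Its distance.} Let $c\in C$ be nonzero. Since
$\hat c(qa,qy,qz)=\hat c(a,y,z)^q$, there is $(a,y)\in B_0$ such that
$\hat c(a,y,\cdot)$ is not identically zero. For $l\in\Z_N$ put
\[
f_l(x)=\sum_{i,j}c(i,j,l)\,\omega_0^{ai}x^j.
\]
The word $(f_l(\omega_1^y))_l$ is nonzero and vanishes at
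$\omega_2,\ldots,\omega_2^\Delta$. By the BCH bound, at least $\Delta+1$ of the
$f_l$ are nonzero.

If $\chi(y')=-\sigma(a)$, then $\hat c(a,y',z)=0$ for all $z$, and so
$f_l(\omega_1^{y'})=0$ for all $l$. By Theorem~\ref{root} with $t=2$, every
nonzero $f_l$ has more than $\sqrt{(p-1)/2}$ terms. Each of these terms
requires its own nonzero entry of $c$. Thus $C$ has distance at least
\[
(\Delta+1)\sqrt{(p-1)/2}\geq c_2\,n/\sqrt p,
\]
where $c_2>0$ depends only on $\eta$ and $n_0$.

\emph{The quantum code.} By (\ref{size}),
$\Lambda(n_0p)\leq n_0+n_0p\,q^{-\ord_p(q)/4}$. Since
$M\geq\ord_p(q)\geq p^{0.67}$, inequality (\ref{lambda}) gives
$\Lambda(n)\leq n_0+o(1)$ as $p\to\infty$. Theorem~\ref{main} now yields a
cyclic quantum code of dimension $\dim C$ and distance $\Omega(n/\sqrt p)$.

Lemma~\ref{zsig} and $\varphi(M)=M^{1-o(1)}$ give $\log n\geq p^{0.67-o(1)}$.
Hence $\sqrt p\leq(\log n)^{1/1.34+o(1)}$. Since $1/1.34<3/4$, the claim
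follows for large $p$.
\end{proof}

\section{Examples and Code Comparison}\label{sec4}

\begin{example}
The number $3$ is a primitive root modulo the Fermat prime $n=65537$. For
$q=81$ we therefore have $m=16384$ and $t=4$. Since $11^4<16384$,
Corollary~\ref{single} gives a $[65537,49153,\geq12]_{81}$ cyclic code and a
cyclic $[[65537,49153,\geq12]]_{81}$ code. Here $C_s=C_{-s}$ for all $s$, so
the quantum construction of \cite{LaGuardia} does not apply. The example
illustrates the corollary and is not a record for its length.
\end{example}

\begin{example}
Suppose that the characteristic of $\F_q$ is a primitive root modulo infinitely
many primes $p$. This follows from the generalized Riemann hypothesis
\cite{Hooley}, and an unconditional proof has been announced in \cite{OpenAI}.
For these primes $\ord_p(q)\geq(p-1)/\log q$. The proof of
Theorem~\ref{families}(ii) then gives $\log n\geq p^{1-o(1)}$, and so cyclic
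quantum codes of any rate below $1/2$ with distance at least
$n/(\log n)^{1/2+o(1)}$. No other statement in this paper uses this hypothesis.
\end{example}

\begin{table}[ht]
\begin{center}
\caption{Cyclic quantum codes over a fixed field\label{table1}}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Construction & Dimension & Distance bound\\
\hline
One coset, $r+1$ consecutive integers \cite{LaGuardia} & $n-2m$ & $r+2$\\
Dual-containing narrow-sense BCH \cite{Aly} & $n-o(n)$ & order $\sqrt n$\\
\hline
One coset, Corollary~\ref{single}(ii) & $n-m$ & $m^{1/t}$\\
Theorem~\ref{families}(i), any $\rho<1$ & $\geq\rho n$ & order $n/\log n$\\
Theorem~\ref{families}(ii), any $\rho<1/2$ & $\geq\rho n$ &
$n/(\log n)^{3/4}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{table1} collects the families. Consider first the codes of
\cite{LaGuardia}. When $(nq^2)^{r+1}\leq q^{m/2}$, Corollary~\ref{single}(i)
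keeps their distance bound $r+2$, halves their redundancy and removes the
condition $C_s\neq C_{-s}$. For prime $n$ and fixed $t$, Theorem~\ref{root}
gives a distance of order at least $n^{1/t}$ without any search for consecutive
integers. When $t\geq2$, a coset contains at most $O(n^{1/4}\log n)$
consecutive integers \cite{Burgess}. For $t=3$ and large $n$, our bound thus
exceeds any that the method of \cite{LaGuardia} can give. For $t=2$ the usual
square-root bound for quadratic residue codes \cite{MacWilliams} is better than
ours by a constant factor.

A generator polynomial that is irreducible, as required in \cite{KDP}, leaves
out the long BCH and concatenated codes used in Theorem~\ref{families}.
Theorem~\ref{main} applies to them. We know of no earlier family of cyclic
quantum codes over a fixed field, with rate bounded away from zero, whose
distance is proved to grow faster than $n/\log n$. By Corollary~\ref{compare},
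more than a constant factor cannot be gained at almost any prime length except
by finding better classical cyclic codes.

\section{Final Remarks}\label{sec5}

We have shown that cyclic quantum codes have the same dimensions as classical
cyclic codes, and nearly the same distances. In particular, asymptotically good
cyclic quantum codes would give asymptotically good cyclic codes, and the
converse holds along any sequence of lengths on which $\Lambda$ is bounded.

The results have three limitations. The polynomial $T$ is shown to exist by
counting and is not given explicitly. The constant $2^{-16}$ makes
Theorem~\ref{main} useful only for long codes, and we claim no improvement of
the tables of short codes, nor of non-cyclic codes. Lastly, at lengths such as
$q^m-1$ our general bound still loses a factor $O(\log^2n)$. We do not know
whether a constant factor suffices at every length.

\end{document}
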